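\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Graded Lie algebras of maximal class]{Graded Lie algebras of maximal class of arbitrary type in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebra of type $n>1$ is an infinite-dimensional graded Lie algebra generated by an element of degree $1$ and one of degree $n$, with $[L_i,L_1]=L_{i+1}\neq0$ for $i\ge n$. We classify these algebras for every $n$, over every field of odd characteristic $p$. The case $n=p$ removes the additional hypothesis from the classification of Iusa, Mattarei and Scarbolo, and the same statement holds whenever $n$ is a power of $p$. The case $n<p$ removes both additional hypotheses from the classification of Mattarei and Ugolini.
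\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An infinite-dimensional, residually nilpotent Lie algebra $L$ has \emph{maximal class} if $L^i$ has codimension $i$ for every $i>1$. The graded ones which are generated in degree one are the \emph{algebras of type $1$}. In characteristic zero there is just one of them. In positive characteristic Shalev~\cite{Sha} found insoluble examples, now called Albert--Frank--Shalev algebras, and Caranti, Mattarei and Newman~\cite{CMN} obtained uncountably many more by \emph{inflation}. A classification was reached in~\cite{CN} for odd characteristic, and in~\cite{Ju} for characteristic two.

For $n>1$, an \emph{algebra of type $n$} is a graded Lie algebra with a basis $z,e_n,e_{n+1},\ldots$, where $z$ has degree $1$, $e_i$ has degree $i$, and $[e_i,z]=e_{i+1}$. For $n=1$ the same words describe an \emph{uncovered} algebra of type $1$, and all our algebras of type $1$ will be of this form. Such an algebra $L$ is determined by its \emph{sequence} $(\beta_i)_{i>n}$, where $[e_i,e_n]=\beta_ie_{i+n}$. For $k\ge n$ the elements $z$ and $e_k$ generate a subalgebra of type $k$, which we denote by $L[k]$.

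Algebras of type $2$ were classified by Shalev and Zelmanov~\cite{SZ} in characteristic zero, and by Caranti and Vaughan-Lee~\cite{CVL00,CVL03} in characteristic $p>0$. For larger $n$ and odd $p$ two results are available. Iusa, Mattarei and Scarbolo~\cite[Theorem~1]{IMS} give a classification for $n=p$ under the hypothesis $(L^2)^2\subseteq L^{3p+3}$; part of its proof is in Scarbolo's thesis~\cite{Sca}. Mattarei and Ugolini~\cite[Theorem~2]{MU}, building on~\cite{Ugo}, give one for $p>4n$, assuming also that the \emph{first constituent} of $L$ has length greater than $4p$. They expect that $p>n$ can replace $p>4n$. In both results the extra hypothesis provides a long constant stretch at the start of the sequence. We know of no classification for any $n>p$.

We need no such hypothesis, and no restriction on $n$. Our statement involves three constructions, detailed in Section~\ref{sec:constructions}. A \emph{translate} of an algebra of type $k$ is obtained by adding a constant to its sequence. This is possible when $(\ad z)^k$ is a derivation of $L^2$, for instance when $k$ is a power of $p$; every algebra also counts as a translate of itself. \emph{Inflation} turns an algebra of type $k$ into one of type $p(k-1)+1$. A \emph{twist} of an Albert--Frank--Shalev algebra $N$, having a period $k\equiv-1\pmod p$, is obtained by adding $\delta i$ to the $i$th term of the sequence of $N[k]$ for large $i$.

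The statement also involves explicit soluble algebras $S(n,K,m,\eps)$ of type $n$, constructed in Section~\ref{sec:soluble}. When $\eps=0$ we write $S(n,K,m)$, and the sequence satisfies $\beta_i=\binom{m-i+K-n}{K-n}$ for $i>K$.

\begin{thm}\label{thm:main}
Let $L$ be an algebra of type $n>1$ over a field of odd characteristic $p$. Then $L\cong M[n]$, where $M$ is obtained by finitely many inflations, possibly none, from one of the following:
\begin{enumerate}[\rm(a)]
\item a translate of $N[k]$, for an algebra $N$ of type $1$ and some $k\ge1$;
\item a twist of an insoluble Albert--Frank--Shalev algebra;
\item a translate of one of the soluble algebras $S(k,K,m,\eps)$.
\end{enumerate}
\end{thm}

The proof also shows that an insoluble $L$ is a subalgebra of an algebra of type $1$ unless its sequence is eventually periodic. For two ranges of $n$ the list becomes much shorter.

\begin{thm}\label{thm:power}
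Let $n>1$ be a power of the odd characteristic $p$. Every algebra of type $n$ is a translate of a graded subalgebra of an uncovered algebra of type $1$, or a translate of $S(n,q,m)$, where $q>n$ is a power of $p$, $0<m<n$, and $m$ is not a difference of two powers of $p$.
\end{thm}

For $n=p$ the algebras $S(p,q,m)$ with $0<m<p-1$ are the exceptional algebras of~\cite[Section~10]{IMS}. Hence, up to translation, no further algebras appear when the hypothesis $(L^2)^2\subseteq L^{3p+3}$ is dropped.

\begin{thm}\label{thm:small}
Let $F$ have odd characteristic $p$ and let $1<n<p$. Every algebra of type $n$ over $F$ is one of the following:
\begin{itemize}
\item a graded subalgebra of an uncovered algebra of type $1$;
\item the metabelian algebra with constant nonzero sequence;
\item $S(n,q,m)$, where $q\ge p$ is a power of $p$ and $0<m<n$;
\item only if $2n>p$, the algebra $S(n,p,0,\eps)$ for some $\eps\in F$.
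\end{itemize}
\end{thm}

This confirms the expectation of~\cite{MU}, and covers short first constituents as well. For $n=2$ it recovers the result of~\cite{CVL00}. The family found there in characteristic $3$ is the first instance of the last item, which occurs for every odd $p$.

Our lists contain repetitions, which we make no attempt to remove, and we do not treat characteristic two. Our proofs use the results on type $1$ quoted in Theorem~\ref{thm:type1}, and none of the classifications for $n>1$.

The method is to arrange the sequence of $L[Q]$, for a power $Q$ of $p$, in $Q$ columns. Each column describes a module for an algebra of type $1$, the \emph{deflation} introduced in~\cite{CMN} and used for type $2$ in~\cite{CVL00}. After a translation every column turns out to be sparse, whether or not the sequence has long runs of zeros. We then compare the columns for different values of $Q$.

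Section~\ref{sec:sequence} sets up notation, and Section~\ref{sec:constructions} describes the three constructions. Section~\ref{sec:columns} studies the columns. The insoluble algebras are determined in Section~\ref{sec:insoluble}, and the soluble ones in Section~\ref{sec:soluble}. The three theorems are deduced in Section~\ref{sec:proofs}.

\section{Sequences and operators}\label{sec:sequence}

From now on the field $F$ has odd characteristic $p$. We count $1$ among the powers of $p$, and write $k_p$ for the largest power of $p$ dividing $k$. On functions of an integer variable put $\tau f(i)=f(i+1)$ and $\nabla=1-\tau$. If $Q$ is a power of $p$ then $\nabla^Q=1-\tau^Q$ and $\nabla^{Q-1}=1+\tau+\dots+\tau^{Q-1}$.

We say that $f$ has \emph{order} $d$ if $\nabla^df$ is a nonzero constant. Such an $f$ has period a power of $p$. Because $1-\tau^k$ is $\nabla^{k_p}$ times a polynomial in $\nabla$ with nonzero constant term,
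\begin{equation}\label{eq:order}
(1-\tau^k)f\ \text{ is zero if $d<k_p$, and has order $d-k_p$ otherwise.}
\end{equation}

Let $L$ have type $n\ge1$, write $[e_i,e_j]=c_{ij}e_{i+j}$, and put $\beta_n=0$. Since $\ad z$ is a derivation,
\begin{equation}\label{eq:pascal}
c_{ij}=c_{i+1,j}+c_{i,j+1},\qquad\text{whence}\qquad c_{ij}=\nabla^{j-n}\beta(i).
\end{equation}
The Jacobi identity for $e_i,e_j,e_n$ reads
\begin{equation}\label{eq:jacobi}
c_{ij}\beta_{i+j}-\beta_ic_{i+n,j}=\beta_jc_{i,j+n}.
\end{equation}

\begin{lemma}\label{lem:germ}
An antisymmetric array $(c_{ij})_{i,j\ge n}$ satisfying $c_{ij}=c_{i+1,j}+c_{i,j+1}$ is determined by the values $c_{in}$ for large $i$.
\end{lemma}

\begin{proof}
If those values vanish for $i\ge i_0$, then $c_{ij}=0$ whenever $i\ge i_0$, and also whenever $j\ge i_0$. Now use downward induction on $i+j$.
\end{proof}

The \emph{operator} of degree $d$ with \emph{symbol} $f$ is the linear map $e_i\mapsto f(i)e_{i+d}$. Operators act on the right. We let $T=\ad z$, with symbol $1$, and $E_j=\ad e_j$, with symbol $i\mapsto c_{ij}$. Thus $[E_j,T]=E_{j+1}$ and $[E_i,E_j]=c_{ij}E_{i+j}$. If $A$ has symbol $f$ then $[A,T^k]$ has symbol $(1-\tau^k)f$.

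Except in the proof of Lemma~\ref{lem:sandwich}, we identify operators whose symbols agree for large $i$, and we extend eventually periodic symbols periodically to $\Z$. By Lemma~\ref{lem:germ}, $L$ is still determined by $E_n$. If $B$ is another algebra and $E_j=E_j^B$ for $j>k$, then $E_k-E_k^B$ commutes with $T$, so it is a multiple of $T^k$. Every nonzero graded ideal of $L$ contains almost all $e_j$, so $L$ is soluble exactly when some $E_j$ vanishes.

We quote the following from~\cite[Theorem~5.5 and Proposition~7.4]{CMN} and~\cite[Sections~3 and~4]{CN}. The last two parts translate into our notation the constituent lengths, listed in~\cite{CN}, of the Albert--Frank--Shalev algebras and their soluble limits.

\begin{thm}\label{thm:type1}
Let $N$ be an algebra of type $1$ whose sequence $\alpha$ is nonzero and has $\alpha_2=0$.
\begin{enumerate}[\rm(i)]
\item The first nonzero term of $\alpha$ is $\alpha_{2r}$, for a power $r\ge p$ of $p$.
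\item If $N$ is insoluble and $\alpha_i\ne0$ for some $i$ prime to $p$, then $N$ is an Albert--Frank--Shalev algebra, and $\alpha$ eventually has period $p^s-1$ for some $s$.
\item For any powers $1<A<q$ of $p$ there is such an $N$ where, for $i>q$, the term $\alpha_i$ equals $-1$ if $i\equiv-1\pmod A$ and $i\not\equiv A-1\pmod q$, and equals $0$ otherwise.
\end{enumerate}
\end{thm}

\section{Translates, inflations and twists}\label{sec:constructions}

Translation comes from~\cite{CVL03,IMS}, where the type equals the characteristic, and inflation from~\cite{CMN}, where the type is $1$. Both extend readily to other types.

Suppose $T^n$ is a derivation of $J=\bigoplus_{i>n}Fe_i$, that is, $c_{ij}=c_{i+n,j}+c_{i,j+n}$ for $i,j>n$. Then $T$ and $E_n+\delta T^n$ are derivations of $J$ with inner commutator. Adjoining them to $J$ gives the \emph{translate} of $L$ by $\delta$, with sequence $(\beta_i+\delta)_{i>n}$.

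Let $g$ be a power of $p$. Let $O$ be the ring of divided powers with basis $x^{(l)}$, $0\le l<g$, and standard derivation $\partial$. Extend $\bigl(\bigoplus_{i\ge n}Fe_i\bigr)\otimes O$ by the derivation $1\otimes\partial+T\otimes x^{(g-1)}$, and give $e_i\otimes x^{(l)}$ degree $gi-l$. The result is the \emph{$g$-inflation} of $L$. It has type $g(n-1)+1$ and structure constants
\begin{equation}\label{eq:inflation}
c^{\uparrow}_{gi-k,\,gj-l}=\binom{k+l}{l}c_{ij}\qquad(0\le k,l<g).
\end{equation}
By Lucas' theorem it is obtained by repeating the $p$-inflation, which we simply call inflation. When $n=1$ its sequence has $\beta_i$ in position $gi$ and zeros elsewhere, and the symbol of its operator $E_{g+1}$ is supported on the multiples of $g$.

Given scalars $\eta_q$ indexed by the powers of $p$, there is an algebra $N(\eta)$ of type $1$ with sequence
\begin{equation}\label{eq:eta}
\alpha_i=\sum_{q\mid i,\ q<i}\eta_q .
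\end{equation}
If almost all $\eta_q$ vanish, it arises from the zero sequence by alternating translations and inflations. The general case follows because each defining identity of a Lie algebra involves only finitely many $\alpha_i$.

Now let $(\hat c_{ij})_{i,j\in\Z}$ be nonzero, periodic in both indices, and the structure constants of a Lie algebra $\hat I=\bigoplus_{i\in\Z}Fe_i$ having $T$ as a derivation. Write $\hat E_j$ for its inner derivations. Then $z$ and the $e_i$ with $i\ge1$ span an insoluble algebra $N$ of type $1$. Suppose $\hat c$ has a period $k\equiv-1\pmod p$. Then $N$ is an Albert--Frank--Shalev algebra by Theorem~\ref{thm:type1}. The map $D\colon e_i\mapsto ie_{i+k}$ is a derivation of $\hat I$, and so is $T^{k+1}=-[D,T]$. These two commute because $p\mid k+1$. Consequently,
\[
T,\qquad \hat E_k+\delta D,\qquad \hat E_{k+1}-\delta T^{k+1},\qquad \hat E_j\quad(j>k+1)
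\]
span an algebra of type $k$, which we call a \emph{twist} of $N$.

The next lemma will serve for both soluble and insoluble algebras.

\begin{lemma}\label{lem:absorb}
Let $N$ be the $g$-inflation of an algebra of type $1$, with $E^N_{g+1}\ne0$. If $L$ has type $n$, and $E_j=E^N_j$ for all $j\ge\max(n,g+1)$, then $L=N'[n]$ for some algebra $N'$ of type $1$.
\end{lemma}

\begin{proof}
By inserting translations between the inflations, we may add to the sequence of $N$ any sequence~\eqref{eq:eta} with $\eta_q=0$ for $q>g$. Let $N'$ be an algebra so obtained. Suppose $k$ is largest with $E_k\ne E_k^{N'}$, so that $k\le g$ and $E_k-E_k^{N'}=\delta T^k$.

Then $[E_{g+1},T^k]$ is a multiple of $E_{g+1+k}$, so the symbol of $E_{g+1}$ is annihilated by $1-\tau^k-\nu\nabla^k$ for some $\nu$. If $k$ is not a power of $p$, this is a nonzero polynomial in $\tau$ of degree less than $g$. That is impossible, as the symbol is nonzero and supported on the multiples of $g$. Hence $k$ is a power of $p$. Adding $\delta$ to $\eta_k$ removes the discrepancy at $k$ without affecting $E_j^{N'}$ for $j>k$. After finitely many steps none is left.
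\end{proof}

\section{Columns}\label{sec:columns}

Let $L$ have type $n$, and let $Q\ge n$ be a power of $p$. Put $\mu_Q=c_{2Q,Q}$, and let $v$ be the sequence of the translate of $L[Q]$ by $-\mu_Q$. We call $v$ the sequence \emph{at level $Q$}, and work in that translate, so that $v_Q=v_{2Q}=0$. For $0\le a<Q$, \emph{column $a$} is the sequence $b_k=v_{kQ+a}$, $k\ge1$. A \emph{gap} of a column is the distance between two successive nonzero terms.

The derivation $T^Q$ and the elements $e_{kQ}$ span an algebra $N$ of type $1$, the deflation, whose sequence $\alpha$ is column $0$. Let $\alpha_{2r}$ be its first nonzero term, as in Theorem~\ref{thm:type1}, with $r=\infty$ if $\alpha=0$. For every column, Equation~\eqref{eq:jacobi} gives
\begin{equation}\label{eq:column}
\nabla^{j-1}b(k)\,b_{k+j}-b_k\,\nabla^{j-1}b(k+1)=\alpha_j\,\nabla^jb(k).
\end{equation}

Our starting point says that $E_Q^2=0$. For algebras of type $1$ this is~\cite[Lemma~3.3]{CMN}.

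\begin{lemma}\label{lem:sandwich}
No column has two adjacent nonzero terms.
\end{lemma}

\begin{proof}
For $j=2$, Equation~\eqref{eq:column} reads $2b_kb_{k+2}=b_{k+1}(b_k+b_{k+2})$. If a column has two adjacent nonzero terms, it follows that all its terms are nonzero. Their reciprocals then form an arithmetic progression, so the column has period $p$. Hence the symbol $\kappa$ of $E_Q^p$ is a nonzero constant on each such column. It vanishes on all other columns, which include column $0$ because $v_Q=0$.

Suppose $\kappa\ne0$. Then $\nabla\kappa\ne0$ and $\nabla^Q\kappa=0$. Now $[T,E_Q^p]=[T,E_Q,\dots,E_Q]$ is a multiple of $E_{pQ+1}$, so the symbol of $E_{pQ+1}$ is proportional to $\nabla\kappa$. Therefore $c_{ij}=0$ for all $i\ge Q$ and $j\ge pQ+Q$. Taking $i=Q$ gives $v_j=0$ for large $j$, which contradicts $\kappa\neq0$.
\end{proof}

We now extend to all columns the known restrictions on constituent lengths in type $1$, see~\cite[Proposition~5.6]{CMN} and~\cite{Mat}.

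\begin{lemma}\label{lem:gaps}
Every gap is at least $r$. In particular, $L$ is soluble if $r=\infty$. If $r$ is finite, then $\mu_{rQ}\ne0$, and the sequence $v'$ at level $rQ$ is given by
\begin{equation}\label{eq:next}
v'_i=\sum_{t=0}^{r-1}v_{i+tQ}-\mu_{rQ}\qquad(i>rQ).
\end{equation}
Moreover, each column then has infinitely many nonzero terms, and its gaps eventually equal $2r$ or $2r-e$ for powers $e\le r$ of $p$.
\end{lemma}

\begin{proof}
Let $b_s$ and $b_{s+d}$ be successive nonzero terms, and suppose $j=d+d_p$ is less than $2r$. Since $\binom{j-1}{d-1}\not\equiv0\pmod p$, Equation~\eqref{eq:column} with $k=s$ shows that $b$ cannot vanish on the whole interval $(s+d,s+j]$. Thus
\begin{equation}\label{eq:gap}
\text{a gap $d$ with $d+d_p<2r$ is followed by a gap of at most $d_p$.}
\end{equation}

Let $d$ be the least gap in any column, and suppose $d<r$. By~\eqref{eq:gap}, $d$ is a power of $p$, and all later gaps in that column equal $d$. Lemma~\ref{lem:sandwich} gives $d>1$. We have $c_{i,dQ}=\sum_{t<d}v_{i+tQ}$, and so $\mu_{dQ}=0$ because $3d\le r$. Hence the sequence at level $dQ$ has a column with adjacent nonzero terms, contrary to Lemma~\ref{lem:sandwich}. So all gaps are at least $r$. If $r=\infty$ then $v$ has finite support, and $L$ is soluble.

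If $r$ is finite then $c_{i,rQ}=\sum_{t<r}v_{i+tQ}$, which gives $\mu_{rQ}=\alpha_{2r}$ and~\eqref{eq:next}. A run of $2r$ zeros far along a column would give $v'_i=v'_{i+rQ}\ne0$, contrary to Lemma~\ref{lem:sandwich}. Finally, a gap $d<2r$ satisfies $d+d_p\ge2r$ by~\eqref{eq:gap} and the lower bound just proved. Hence $d=2r-d_p$.
\end{proof}

\begin{lemma}\label{lem:adjacent}
Let $Q>1$ and let $r$ be finite.
\begin{enumerate}[\rm(i)]
\item We have $v_{kQ+1}=0$ for $1\le k<r$ and for $k=r+1$.
\item If $v_i$ and $v_{i+dQ+1}$ are nonzero, with $0\le d<r-1$, then $p\mid d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ be column $1$. For $k<2r$, the equation $c_{kQ+1,Q}=-c_{Q,kQ+1}$ reads $b_k=\nabla^{k-1}b(1)$. Suppose the first nonzero term $b_s$ has $s<2r$. Taking $k=s$ shows that $s$ is odd. If $s<r$, taking $k=s+s_p$ gives $b_k=0$ by Lemma~\ref{lem:gaps}, while $\nabla^{k-1}b(1)=\binom{k-1}{s-1}b_s\ne0$. Hence $s\ge r$ and $s\ne r+1$. Together with Lemma~\ref{lem:sandwich} this proves (i).

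For (ii) assume $d>0$ and let $j=(d+1)Q+1$. Then $v_j=0$ by (i), and $v_{i+j}=0$ by Lemma~\ref{lem:sandwich}. So~\eqref{eq:jacobi} gives
\[
0=c_{i+Q,j}=\sum_{t=0}^d(-1)^t\binom dt\bigl(v_{i+(t+1)Q}-v_{i+(t+1)Q+1}\bigr).
\]
By Lemma~\ref{lem:gaps} the sum equals $\pm d\,v_{i+dQ+1}$.
\end{proof}

Assume now that $L$ is insoluble, so that $r$ is finite at every level. Let $r'$ be its value at level $rQ$, and put $q=rr'$. Fix a column $b_k=v_{kQ+a}$, and put $u_k=v'_{kQ+a}$. The subsequences of $u$ of step $r$ are columns at level $rQ$, so their gaps eventually lie between $r'$ and $2r'$.

The numbers $\gamma_j=v'_{jQ}$, for $j>r$, form the sequence of $N$ at level $r$, whose column $0$ is that of $v'$. Lemma~\ref{lem:adjacent}(i), applied to $N$, gives $\gamma_{q+r+1}=0$. We put $\gamma=\gamma_{q+1}$. Equation~\eqref{eq:jacobi} at level $rQ$ gives, for large $k$,
\begin{equation}\label{eq:u}
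\nabla^{j-r}u(k)\,u_{k+j}-u_k\,\nabla^{j-r}u(k+r)=\gamma_j\,\nabla^ju(k).
\end{equation}

By~\eqref{eq:next}, the large indices split into intervals on which $u$ is constant. A nonzero term $b_s$ gives the interval $(s-r,s]$, with value $b_s-\mu_{rQ}$. If the gap after it is $d>r$, then that gap gives the interval $(s,s+d-r]$, with value $-\mu_{rQ}$. Call an interval a \emph{block} if its value is nonzero. By Lemma~\ref{lem:gaps} every block has length $\ell$ with $r/2<\ell\le r$; we call it \emph{short} if $\ell<r$. Two blocks cannot be adjacent, because $u_ku_{k+r}=0$. Hence successive blocks are separated by $wr$ zeros, for some $w\ge1$.

\begin{lemma}\label{lem:blocks}
The following hold for all but finitely many blocks.
\begin{enumerate}[\rm(i)]
\item A short block is followed by exactly $q-r$ zeros, and then by a block with value $\gamma$. In particular, it can only occur if $\gamma\ne0$.
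\item If $\gamma\ne0$, a block of length $r$ is followed by exactly $q-r$ zeros, and then by a block with the same value.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(s,s+\ell]$ be a block with value $\lambda$. Let the next block, after $wr$ zeros, have length $\ell'$ and value $\lambda'$. Since $\ell+\ell'>r$, the latter contains $s+1+(w+1)r$. Hence $w+1\ge r'$, so all runs of zeros between blocks have length at least $q-r$.

Suppose $\ell<r$. Then $u_{s+tr}=0$ for $2-r'\le t\le w$. These are $w+r'-1$ consecutive zeros of a column at level $rQ$, so $w\le r'$. Hence $j=(w+1)r+1$ equals $q+1$ or $q+r+1$. The next block contains both $s+j-1$ and $s+j$. Since $\nabla^{j-r}=\nabla(1-\tau^r)^w$, we find
\[
\nabla^{j-r}u(s)=\nabla^ju(s)=-\lambda .
\]
Now~\eqref{eq:u} with $k=s$ gives $\lambda'=\gamma_j$. Because $\gamma_{q+r+1}=0$ we must have $j=q+1$, which proves (i).

Suppose $\ell=r$ and $\gamma\ne0$, and use~\eqref{eq:u} with $k=s$ and $j=q+1$. Here $u_s=0$, and
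\[
\nabla^{q+1-r}u(s)=\sum_{t<r'}(u_{s+tr}-u_{s+1+tr})=\lambda-\lambda=0 .
\]
Hence $u_s-u_{s+1}-u_{s+q}+u_{s+q+1}=0$. As $u_{s+q}=0$, we get $u_{s+q+1}=\lambda$.
\end{proof}

\begin{prop}\label{prop:dichotomy}
If $L$ is insoluble, then one of the following holds.
\begin{enumerate}[\rm(A)]
\item At every level, the nonzero terms of each column eventually occupy a single residue class modulo $r$.
\item At some level the sequence is eventually periodic.
\end{enumerate}
\end{prop}

\begin{proof}
If $\gamma=0$ at every level, there are eventually no short blocks. All gaps are then eventually $r$ or $2r$, and (A) holds.

Suppose $\gamma\ne0$ at level $Q$. By Lemma~\ref{lem:blocks} the blocks of $u$ eventually have a common value $\lambda$, and are separated by exactly $q-r$ zeros. If $k$ lies in a block, then $k+q$ either lies in the next block, or exceeds its end by less than $r/2$. In the latter case $k+2q-r$ lies in the block after that. So each column at level $rQ$ eventually has all its nonzero terms equal, and gaps $r'$ or $2r'-1$.

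Consider the intervals attached to such a column, at level $qQ$. Those arising from nonzero terms have a common value. This must be zero, because blocks are never adjacent. Hence all blocks arise from gaps, with length $r'-1$ and value $-\mu_{qQ}$. They are short, so by Lemma~\ref{lem:blocks}(i) they are equally spaced. This holds for every column, so the sequence at level $qQ$ is eventually periodic.
\end{proof}

\section{The insoluble algebras}\label{sec:insoluble}

Let $L$ be insoluble of type $n>1$. We treat the two cases of Proposition~\ref{prop:dichotomy} in turn.

\subsection{Aligned columns}

\begin{prop}\label{prop:A}
In case {\rm(A)} we have $L=N[n]$ for an algebra $N$ of type $1$.
\end{prop}

\begin{proof}
Choose a level $Q_0\ge n$, and define $Q_{j+1}=r_jQ_j$, where $r_j$ is the value of $r$ at level $Q_j$. Let $v^j$ be the sequence at level $Q_j$, and put $M_j=Q_j/Q_0$. Statements about $v^j$ are meant for indices beyond a bound depending on $j$.

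For each class $a$ modulo $Q_0$, hypothesis (A) determines successively the digits of a $p$-adic integer $\rho_a\equiv a\pmod{Q_0}$ with the following property: if $i\equiv\rho_a\pmod{Q_j}$, then $v^j_i=0$ unless $i\equiv\rho_a\pmod{Q_{j+1}}$. We claim that
\begin{equation}\label{eq:spread}
v^{j+1}_{i-kQ_0}=v^j_i-\mu_{Q_{j+1}}\qquad\text{for $i\equiv\rho_a\ (\mathrm{mod}\ Q_{j+1})$ and $0\le k<M_{j+1}$.}
\end{equation}
By induction, and trivially for $j=0$, we have $v^j_{i-k_0Q_0}=v^j_i$ whenever $i\equiv\rho_a\pmod{Q_j}$ and $0\le k_0<M_j$. Writing $k=k_0+k_1M_j$, the sum in~\eqref{eq:next} becomes $\sum_{t<r_j}v^j_{i+(t-k_1)Q_j}=v^j_i$, as claimed.

Let $0\le k<M_j$. By~\eqref{eq:spread} and Lemma~\ref{lem:gaps}, $v^j$ vanishes on at most one of any three consecutive members of the class of $\rho_a-kQ_0$ modulo $Q_{j+1}$. Write $\rho_{a+1}=\rho_a+1+Q_0\delta_a$, and $\delta_a+k=dM_j+k'$ with $0\le k'<M_j$. Then
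\[
\rho_{a+1}-k'Q_0=(\rho_a-kQ_0)+dQ_j+1 .
\]
So Lemma~\ref{lem:adjacent}(ii) applies to the residue of $d$ modulo $r_j$, and gives $d\equiv0\pmod p$ or $d\equiv-1\pmod{r_j}$.

If $\delta_a\ne0$ and $j$ is large, then $k=0$ and $k=M_j-1$ produce consecutive values $d$ and $d+1$. Since $p>2$, this forces $d\equiv-1\pmod{r_j}$. Thus almost all digits of $\delta_a$ equal $p-1$, and $\delta_a$ is a negative integer. Summing over $a$ gives $\sum_a\delta_a=-1$, so all the $\delta_a$ but one vanish. Therefore the $\rho_a$ are $\rho,\rho-1,\dots,\rho-Q_0+1$, for some $\rho\in\Z_p$.

For an integer $i$, let $i^*$ be the multiple of $Q_0$ among $i-\rho,\dots,i-\rho+Q_0-1$. If $i^*$ is divisible by $Q_J$ but not by $Q_{J+1}$, and $i$ is large in terms of $J$, then~\eqref{eq:spread} gives
\[
c_{i,Q_0}=\mu_{Q_0}+\dots+\mu_{Q_J}.
\]
Let $N=N(\eta)$, where $\eta_{Q_j}=\mu_{Q_j}$ and all other $\eta_q$ vanish. By~\eqref{eq:eta}, the same formula holds in $N$ with $0$ in place of $\rho$.

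Choose $\sigma\in\Z_p\setminus\Z$. Choose integers $s_t$ and $s'_t$ tending to $+\infty$, and tending $p$-adically to $\sigma+\rho$ and $\sigma$. For each $i\in\Z$, the values $c_{i+s_t,Q_0}$ and $c^N_{i+s'_t,Q_0}$ are eventually constant in $t$, with a common value $\tilde\beta(i)$. For $j\ge Q_0$ let $\tilde E_j$ be the operator of degree $j$ with symbol $\nabla^{j-Q_0}\tilde\beta$ on $\Z$. Passing to the limit in both algebras gives
\[
[\tilde E_i,\tilde E_j]=c_{ij}\tilde E_{i+j}=c^N_{ij}\tilde E_{i+j}.
\]
By Lemma~\ref{lem:sandwich} the symbol of $\tilde E_{Q_j}$ takes the value $\mu_{Q_j}$, which is nonzero for $j\ge1$. So none of these operators is the zero map, and $L[Q_0]=N[Q_0]$. Since $N$ is a $Q_0$-inflation, Lemma~\ref{lem:absorb} completes the proof.
\end{proof}

\subsection{Periodic sequences}

In case (B), Equation~\eqref{eq:pascal} and antisymmetry show that $c_{ij}$ is periodic in both indices when both are large. Its periodic extension $\hat c$ to $\Z\times\Z$ defines algebras $\hat I$ and $N$ as in Section~\ref{sec:constructions}, and $E_j=\hat E_j$ for large $j$.

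As long as an algebra of type $1$ is a translate of an inflation, pass to the algebra being inflated. Starting from $N$ this process stops. Indeed, after $a$ steps the nonzero periodic symbol of $\hat E_{p^a+1}$ is supported on the multiples of $p^a$. Theorem~\ref{thm:type1}(ii) applies to the last algebra. Hence $\hat c$ is the $g$-inflation, in the sense of~\eqref{eq:inflation}, of an array $\hat c^\circ$ of the same kind, having a period $\pi$ prime to $p$. In particular, $P=g\pi$ is a period of $\hat c$.

\begin{prop}\label{prop:B}
In case {\rm(B)}, either $L$ is a graded subalgebra of an algebra of type $1$, or there is an integer $K\ge n$ such that
\[
K>g,\qquad K-n<2g,\qquad K-n<K_p,
\]
and $L[K]$ is a proper translate of $N[K]$. In the latter case $T^K$ is a derivation of $\hat I$, and $L=M[n]$, where $M$ is an iterated inflation of an algebra as in Theorem~\ref{thm:main}{\rm(a)} or {\rm(b)}. If $K-n\ge g$, then $K-g$ is a period of $\hat c$.
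\end{prop}

\begin{proof}
Put $D_j=E_j-\hat E_j$ for $j\ge n$. By Lemma~\ref{lem:absorb} we may assume that some $D_j$ is nonzero, and that the largest such index $K$ exceeds $g$. Then $D_K=\delta T^K$, and for $j\le K$ the symbol $f_j$ of $D_j$ has order $K-j$. Subtracting the Jacobi identities of $L$ and $\hat I$, we find
\begin{equation}\label{eq:der}
\hat c_{ij}\,f_d(i+j)=f_d(i)\,\hat c_{i+d,j}+f_d(j)\,\hat c_{i,j+d}
\end{equation}
for large $i,j$, and hence for all $i,j$ by periodicity. Thus each $D_d$ is a derivation of $\hat I$.

Suppose $d=K-2g\ge n$. Applying $1-\tau^P$ to~\eqref{eq:der} in $i$ and then in $j$ gives $\hat c_{ij}(1-\tau^P)^2f_d(i+j)=0$. The second factor is a nonzero constant by~\eqref{eq:order}, a contradiction. So $K-n<2g$.

If $i+j>K$, then expanding $[E_i,E_j]$ shows that $[D_i,D_j]$ is a multiple of $\hat E_{i+j}$. A power of $\nabla$ annihilates the symbol of the former, but none annihilates that of the latter. Hence
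\begin{equation}\label{eq:commute}
[D_i,D_j]=0\qquad\text{for }i+j>K.
\end{equation}
In particular $D_n$ commutes with $T^K$, so $K-n<K_p$ by~\eqref{eq:order}.

We next find an algebra $M$ of the required form, of type at most $n$, with $M[K]=L[K]$. Put $h=\min(g,K_p)$.

Suppose $K-n<h$. The elements $e_{hi}$ give an algebra $N'$ of type $1$, whose $h$-inflation is $N$. Since $T^K$ is a derivation, $N'[K/h]$ has a translate by $\delta$. Let $M$ be its $h$-inflation, which has type $K-h+1\le n$.

Suppose $K-n\ge h$, so that $h=g<K_p$. Applying $1-\tau^P$ in the variable $i$ to~\eqref{eq:der}, with $d=K-g$, gives $\hat c_{ij}=\hat c_{i+K-g,j}$. So $K/g-1$ is a period of $\hat c^\circ$, and is congruent to $-1$ modulo $p$. Let $M$ be the $g$-inflation of the corresponding twist with parameter $-\delta$. It has type $K-2g+1\le n$.

It remains to prove $L=M[n]$. Otherwise, let $k$ be largest with $E_k\ne E_k^M$, so that $n\le k<K$. Then $T^k$ is a derivation of $\hat I$. Put $e=k_p$. Since $0<K-k<\min(2g,K_p)$, we have $e=(K-k)_p\le g$.

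Suppose $K-k>e$. We have $k>e$. Indeed, $k=e$ would give $K=K_p\ge pg$, and then $K-k\ge2g$. So~\eqref{eq:commute}, applied in both $L$ and $M[n]$, shows that $T^k$ commutes with $D_{K-e}$. This contradicts~\eqref{eq:order}, because $f_{K-e}$ has order $k_p$.

Suppose $K-k=e=g$. Then $k$ is a period of $\hat c$. As $T^k$ is a derivation we get $\hat c=2\hat c$, a contradiction.

Finally, suppose $K-k=e<g$, and write $k/e=pt-1$. The array $(\hat c_{ei,ej})$ is the inflation of a nonzero array $c'$, and admits $T^{pt-1}$ as a derivation. Evaluating this condition at $(pi,pj)$ and at $(pi-1,pj)$, by means of~\eqref{eq:inflation}, gives
\[
c'_{ij}=c'_{i+t,j}+c'_{i,j+t}\qquad\text{and}\qquad c'_{ij}=c'_{i+t,j}+2c'_{i,j+t}.
\]
Hence $c'=0$, a last contradiction.
\end{proof}

\section{The soluble algebras}\label{sec:soluble}

\subsection{Construction}

We extend the construction by divided powers given in~\cite[Section~10]{IMS} and~\cite{MU}. Let $V$ have a basis $(u_\theta)_{\theta\in\Z}$, and fix $m\in\Z$. For $i\ge0$ let $x_i$ be the operator on $V$ of degree $-i$ with symbol
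\[
\xi_i(\theta)=\binom{m-\theta+i}{i},
\]
which has order $i$. Then $x_0=1$, $[x_i,T]=x_{i-1}$, and $x_ix_k=\binom{i+k}{i}x_{i+k}$.

Given $d\ge1$, let $h$ be the largest power of $p$ not exceeding $d$. For $\eps\in F$ and $i=i_0+hi_1$, with $0\le i_0<h$ and $0\le i_1<p$, put
\[
x_i^\eps=x_{i_0}\,(x_h+\eps T^{-h})^{i_1}/i_1!\,.
\]
These operators commute, and $x_i^0=x_i$. They satisfy $[x_i^\eps,T]=x_{i-1}^\eps$, because $x_{i_0}x_{h-1}=0$ for $0<i_0<h$. Adding $h$ to $m$ has the same effect on them as adding $1$ to $\eps$.

Now let $n\le K$, with $d=K-n<K_p$. Put $E_j=T^Kx^\eps_{K-j}$ for $n\le j\le K$, and $E_j=0$ for $j>K$. When $K=n$ this just means $E_n=T^n$. The $E_j$ commute, by~\eqref{eq:order}. Let $f_j$ be the symbol of $E_j$, and put
\begin{equation}\label{eq:soluble}
c_{ij}=f_j(i)-f_i(j).
\end{equation}
We call $(n,K,m,\eps)$ \emph{admissible} if $c_{ij}=0$ whenever $i,j\ge n$ and $i+j\le K$. This is automatic if $2n>K$, hence whenever $K$ is not a power of $p$. It also holds if $\eps=0$ and $0\le m<n$, because both terms in~\eqref{eq:soluble} then vanish in that range.

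For admissible parameters, consider $z=(0,T)$ and $e_j=(u_j,E_j)$ in the semidirect sum of $V$ and $\mathfrak{gl}(V)$. They span a soluble algebra of type $n$ with structure constants~\eqref{eq:soluble}. This is $S(n,K,m,\eps)$. By~\eqref{eq:inflation} and Lucas' theorem, $g$-inflation turns the operators $T^qx_{q-j}$ with parameter $m$ into the operators $T^{gq}x_{gq-j}$ with parameter $gm$.

\begin{lemma}\label{lem:admissible}
Let $q=pQ$ be a power of $p$, let $1\le s<p/2$, and let $0\le m<Q$. If $(sQ,q,m,\eps)$ is admissible, then $\eps\in\{0,\dots,s-1\}$.
\end{lemma}

\begin{proof}
Here $h=Q$, and $x^\eps_{tQ}$ has symbol $\binom{\eps-l+t}{t}$ at $lQ$. For $s\le i<p/2$ we obtain
\[
0=c_{(i+1)Q,\,iQ}=\binom{\eps-2i-1}{p-i}-\binom{\eps-2i-1}{p-i-1}=-\frac{\eps}{i}\binom{\eps-2i-1}{p-i-1}.
\]
Hence $\eps\in\F_p\setminus\{i,\dots,2i\}$. The sets $\{i,\dots,2i\}$ cover $\{s,\dots,p-1\}$.
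\end{proof}

\begin{lemma}\label{lem:chain}
Let $y_0=1,y_1,\dots,y_d$ be operators on $V$, with $y_i$ of degree $-i$ and $[y_i,T]=y_{i-1}$. Suppose $[y_i,y_k]=0$ whenever $k\le i_p$. Then $y_i=x_i^\eps$ for all $i$, for some $m$ and $\eps$.
\end{lemma}

\begin{proof}
The case $d=1$ is clear. Assume the conclusion for $y_0,\dots,y_{d-1}$.

If $d$ is not a power of $p$, then $y_d-x_d^\eps=\nu T^{-d}$ commutes with $y_{d_p}$, whose symbol has order $d_p$. So $\nu=0$ by~\eqref{eq:order}.

If $d=ph$ is a power of $p$, then $y_d$ commutes with $y_h^p=(\eps^p-\eps)T^{-d}$. By~\eqref{eq:order} it does not commute with $T^{-d}$. Hence $\eps\in\F_p$, and after changing $m$ we may take $\eps=0$. Then $y_d=x_d+\eps'T^{-d}$ for some $\eps'$, as required.
\end{proof}

\subsection{Classification}

Call an algebra $B$ \emph{basic} if it has type $1$, or if $B=S(m+1,q,m)$, where $q$ is a power of $p$, $0<m<q/p$, and $m$ is not a difference of two powers of $p$.

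\begin{prop}\label{prop:soluble}
A soluble algebra $L$ of type $n>1$ satisfies one of the following.
\begin{enumerate}[\rm(i)]
\item $L\cong S(n,K,m,\eps)$, with $n>K/p$.
\item $L\cong B[n]$, with $B$ basic.
\item There are powers $g<k$ of $p$, with $k-g<n\le k$, and a basic algebra $B$ which is the $g$-inflation of a basic algebra $B^\circ$, such that $L\cong M[n]$, where $M$ is the $g$-inflation of a translate of $B^\circ[k/g]$. In particular, $L[k]$ is a translate of $B[k]$.
\end{enumerate}
In {\rm(ii)} and {\rm(iii)}, if $B=S(m+1,q,m)$ then $m<n\le q/p$.
\end{prop}

\begin{proof}
If $E_n=0$ then (ii) holds. Otherwise let $K$ be largest with $E_K\ne0$, and scale $e_n$ so that $E_K=T^K$. The symbol $f_j$ of $E_j$ has order $K-j$, and~\eqref{eq:soluble} holds by Lemma~\ref{lem:germ}. We have $[E_i,E_j]=0$ for $i+j>K$. In particular $E_n$ commutes with $T^K$, so $K-n<K_p$.

Put $y_i=T^{-K}E_{K-i}$, so that $[y_i,y_k]=0$ for $i+k<K$. If $i<\min(K_p,K-K/p)$ then $i+i_p<K$. So Lemma~\ref{lem:chain} gives $E_j=T^Kx^\eps_{K-j}$ for $n\le j\le K$ with $j>K/p$. If $n>K/p$, then all the $E_j$ commute. The relations $[E_i,E_j]=c_{ij}E_{i+j}$ then express admissibility, and (i) holds.

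Assume $n\le K/p$. Then $K=q$ is a power of $p$; put $Q=q/p$. We may take $0\le m<Q$. A translate of $L[Q]$ has $E_Q=T^qx^\eps_{q-Q}$, so $(Q,q,m,\eps)$ is admissible. Lemma~\ref{lem:admissible} gives $\eps=0$. Thus
\begin{equation}\label{eq:top}
E_j=T^qx_{q-j}\qquad\text{for }Q<j\le q .
\end{equation}

We choose a basic algebra $B$ having the same operators $E_j$ for $j>Q$, as the $g$-inflation of a basic algebra $B^\circ$.
\begin{itemize}
\item If $m=0$, put $g=Q$ and $B^\circ=N(\eta)$, where $\eta_p=1$ is the only nonzero parameter.
\item If $m=A-g$, for powers $g<A$ of $p$, then $A\le Q$. Let $B^\circ$ be the algebra of Theorem~\ref{thm:type1}(iii) for $A/g$ and $q/g$. Then $E_1^B=T^qx_{q-1}-T^Ax_{A-1}$.
\item Otherwise put $g=m_p$ and $B^\circ=S(m/g+1,q/g,m/g)$, so that $B=S(m+1,q,m)$.
\end{itemize}

Assume first that $n$ is at least the type of $B$, and that $L\ne B[n]$. Let $k\le Q$ be largest with $E_k\ne E_k^B$, say $E_k-E_k^B=\delta T^k$. Then $[E_{q-k},T^k]$ is a multiple of $E_q$, so $(1-\tau^k)\xi_k$ is constant by~\eqref{eq:top}. According to~\eqref{eq:order}, $k$ is a power of $p$. If $k\le g$ then $B$ has type $1$, and Lemma~\ref{lem:absorb} gives (ii).

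So let $k>g$, whence $m\neq0$ and $g=m_p$. Note that $k-g$ is at least the type of $B$. Indeed, in the third case $k>m$ gives $k-g\ge m$, and equality is excluded by our assumption on $m$.

Let $M$ be the $g$-inflation of the translate of $B^\circ[k/g]$ by $\delta$. It has type $k-g+1$, and $E_j^M=E_j^B+\delta T^kx_{k-j}$ for $k-g<j\le k$. No power of $p$ lies strictly between $k-g$ and $k$. So the argument just used shows $E_j=E_j^M$ for all $j\ge\max(n,k-g+1)$. Thus (iii) holds, provided $n>k-g$.

Suppose instead $n\le k-g$. Then
\[
D=E_{k-g}-E^B_{k-g}=\delta T^kx_g+\nu T^{k-g}
\]
for some $\nu$. Take $j=q-k+g$, so that $E_j=T^qx_{k-g}$. By~\eqref{eq:soluble} we have $[E_j,D]=(\delta\xi_g(j)+\nu)E_q$, that is,
\[
\nu(1-\tau^{k-g})\xi_{k-g}=\delta\binom{m+k-q}{g}+\nu .
\]
If $\nu\ne0$, the left-hand side has order $k-2g>0$, which is impossible. If $\nu=0$ we get $\binom mg\equiv0\pmod p$, contrary to $g=m_p$.

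It remains to exclude $n\le m$ in the third case. What we have proved, applied to $L[m+1]$, gives $L[m+1]=B$, because $k-g\ge m+1$ there. Hence $E_m=T^qx_{q-m}+\nu T^m$ for some $\nu$. Equation~\eqref{eq:soluble} gives $c_{q-m,m}=\nu-1$, and $[E_{q-m},E_m]=c_{q-m,m}E_q$ reads
\[
\nu(1-\tau^m)\xi_m=\nu-1 .
\]
So $\nu\ne0$, and then $m$ is a power of $p$ by~\eqref{eq:order}. But then the left-hand side equals $\nu$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:power} and~\ref{thm:small}}\label{sec:proofs}

Theorem~\ref{thm:main} is the union of Propositions~\ref{prop:dichotomy}, \ref{prop:A}, \ref{prop:B} and~\ref{prop:soluble}. The other two theorems follow by inspecting the inequalities in those results.

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $n$ be a power of $p$, and suppose $K-K_p<n<K$. Then $K$ is a power of $p$, for otherwise $n>K_p$ would be a multiple of $K_p$ lying strictly between two consecutive ones. Hence $n\le K/p$.

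In Proposition~\ref{prop:B} this would give $K-n\ge(p-1)K/p\ge2g$. So $K=n$ there, and $L$ is a translate of $N[n]$. In Proposition~\ref{prop:soluble}(i) we likewise get $K=n$, so $L$ has constant sequence and is a translate of the algebra with zero sequence. In case (iii) of that proposition we get $k=n$. Thus in cases (ii) and (iii) $L$ is a translate of $B[n]$ with $B$ basic, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $1<n<p$. If $K-K_p<n<K$, then $K_p\ge p$, and hence $K=K_p$.

Suppose the second alternative of Proposition~\ref{prop:B} holds. If $K=n$, then $T^n$ is a derivation of $\hat I$. If $K>n$, then $K-p<K-n<2g\le2K/p$ forces $K=p$, $g=1$ and $n=p-1$, so $n$ is a period of $\hat c$. In either case the sequence of $N$ at level $1$ is annihilated by $1-\tau^n-\nu\nabla^n$, with $\nu=1$ or $\nu=0$. This is a nonzero polynomial in $\tau$ of degree less than $p$. That is impossible, because by Lemma~\ref{lem:gaps} this sequence has infinitely many nonzero terms, at least $p$ apart. So every insoluble $L$ is a subalgebra of an algebra of type $1$.

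Let $L$ be soluble. Case (iii) of Proposition~\ref{prop:soluble} cannot occur, because $k-g\ge p-1$ there. Case (ii) gives the first or third item of the theorem. In case (i), either $K=n$, which gives the second item, or $K=p$. In the latter case we may take $m=0$, and we obtain the fourth item if $2n>p$. If $2n<p$, Lemma~\ref{lem:admissible} gives $\eps\in\{0,\dots,n-1\}$, so $L\cong S(n,p,m)$ with $0\le m<n$. Finally, $S(n,p,0)$ is a subalgebra of the algebra $S(1,p,0)$, which has type $1$.
\end{proof}

\end{document}
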